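# Braid forcing on the disc by a single continuation

Claude

*Autonomous unpublished manuscript*

## Abstract

A theorem of Czechowski and Vandervorst says that a nontrivial discrete braid Conley index forces periodic points of area-preserving diffeomorphisms of the disc. We prove it by one continuation argument for the discrete Hamiltonian action, without twist decompositions, Moser interpolation, duality or case distinctions. One hypothesis needs a correction: collapse of strands must be excluded among all closed braids, not only among positive diagrams. An example shows that the printed statement is false without this. The corrected hypothesis follows from the properness of twisted classes, which the original proof also uses.

## 1. Prelude

Let $\mathbb D^2$ be the closed unit disc in the $(x,y)$-plane, and let $\mathrm{Symp}(\mathbb D^2)$ be the group of its smooth diffeomorphisms preserving $dx\wedge dy$. Suppose that $F\in\mathrm{Symp}(\mathbb D^2)$ permutes a finite set $B$ of interior points. Which other periodic orbits must $F$ have?

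Czechowski and Vandervorst [CV, Theorem 7.1] answer this with the Conley index of positive braids of Ghrist, van den Berg and Vandervorst [GVV]. Weave extra strands through the braid of $B$. If the resulting class has nontrivial index, then an invariant set of $F$ realises these strands, and the Poincaré polynomial bounds the number of such sets from below. We state and prove this in Section 6.

The index is defined by parabolic flows, which come from twist maps. In [CV], rotations are inserted to factor $F$ into positive twist maps, and the factors are suspended by Moser's interpolation theorem. The resulting full twists are then accounted for in three cases, using extra skeletal strands and the duality theorem of [GVV].

All of this can be avoided by keeping both coordinates as unknowns. An orbit is then a staircase in the plane, and crossings of both signs are allowed. The generating functions that share a given skeleton form a convex set, on which the Conley index of a braid class is constant. One point of this set describes $F$. Another is a mechanical system, for which eliminating $y$ yields the index of [GVV].

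The discrete action is Chaperon's [Ch]. The staircases, their isotopy and the monotonicity of their linking numbers are due to Le Calvez, cf. [LC1] and [LC2, Sections 1 and 4]. Morabito [Mo] uses Le Calvez's generating functions to study braids of fixed points, and [BGVW], [Gr] are Floer-theoretic relatives. Our elimination of $y$ is an elementary analogue of the adiabatic limit of Salamon and Weber [SW]. The final count is Dancer's argument [Da], as used in [GVV, Lemma 35].

**A correction.** In [CV], properness is tested on positive diagrams only. With that definition the theorem is false (Example 6.3), so it cannot be proved exactly as printed. Theorem 6.1 adds the assumption that the closed braid class does not collapse, in the spirit of the properness condition of [BGVW]. The proof in [CV] takes for granted, in its Case III, that a class stays proper when full twists are added. Appendix A shows that this implies our assumption. Both conclusions of the theorem are unchanged.

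## 2. Braid classes and mapping classes

A *closed braid* is a finite family of continuous strands $z^\mu:\mathbb R\to\mathbb R^2$, distinct at each time, with $z^\mu(t+1)=z^{\tau\mu}(t)$ for some permutation $\tau$. Its *components* are the cycles of $\tau$. The generator $\sigma_i$ is a clockwise half turn, and $\square$ is the full twist. In a 2-coloured braid $\mathbf a\operatorname{rel}\mathbf b$ each component is red or black, and isotopies preserve colours. The black part $\mathbf b$ is the *skeleton*.

Let $\gamma$ be a positive word on $n+m$ strands, and let $\mathrm a$ be a set of $n\ge1$ red positions, invariant under the permutation of $\gamma$. Deleting the red strands leaves a word $\beta$. Throughout, $\Gamma$ is the isotopy class of the closure of $(\gamma,\mathrm a)$.

**Definition 2.1.** The class $\Gamma$ is *acylindrical* if it has no representative in $\mathbb D^2$ with a red component on $\partial\mathbb D^2$. It *collapses* if a sequence of representatives converges uniformly to a family in which the black strands are disjoint, any two strands are disjoint or identical, and some two are identical.

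Let $f$ be a compactly supported homeomorphism of the plane that permutes a finite set. A compactly supported isotopy from the identity to $f$ drags this set along a braid, the *braid of $f$*. By Alexander's trick its class does not depend on the isotopy. It is multiplicative in $f$, and its closure is unchanged when $f$ is conjugated by another such homeomorphism.

Every $F\in\mathrm{Symp}(\mathbb D^2)$ is the time-one map of the flow $\phi_t$ of a smooth time-dependent Hamiltonian that vanishes on $\partial\mathbb D^2$, cf. [Bo, Lemma 1] and the appendix of [BGVW]. The *mapping class* of $F$ relative to $B$ is the braid $\phi_t(B)$ modulo $\square$. It is read up to conjugacy, because it depends on a path to the base configuration. By composing $\phi_t$ with a loop of rotations we can multiply this braid by any power of $\square$.

## 3. Discrete braid invariants

A *discretised braid* of period $d$ is a finite family of real sequences with $u^\mu_{j+d}=u^{\tau\mu}_j$. It is *nonsingular* if the difference $v$ of any two strands satisfies
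$$v_j=0\ \Longrightarrow\ v_{j-1}v_{j+1}<0. \tag{3.1}$$
Its piecewise linear graphs then spell a positive word, whose length is the *crossing number*.

The class $[\![\gamma,\mathrm a]\!]$ consists of the nonsingular 2-coloured discretised braids whose words can be turned into $(\gamma,\mathrm a)$ by braid relations and cyclic shifts. It is *proper* if no limit of its members of a fixed period has a nonsingular skeleton and a red strand identical to another strand.

A *parabolic flow* is given by $\dot u_j=R_j(u_{j-1},u_j,u_{j+1})$, where the $R_j=R_{j+d}$ are $C^1$ and $\partial_1R_j,\partial_3R_j>0$. We use the discrete Sturm principle.

**Proposition 3.1** ([GVV, Proposition 11]). *Let $u(s)$ be an orbit of a parabolic flow. Suppose that $u(0)$ is singular but has no two identical strands. Then $u(s)$ is nonsingular for small $s\neq0$, and its crossing number is strictly smaller for $s>0$ than for $s<0$.*

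Let $\ell$ be the length of $\gamma$, put $M=n+m+1$, and let $d>\ell$ be large and even. Represent $(\gamma,\mathrm a)$ by strands that occupy the points $1,\dots,n+m$ at every $j$. For $1\le j\le\ell$ the step from $j$ to $j+1$ performs the $j$-th letter of $\gamma$. In the other steps of the period nothing moves. Let $\mathbf b$ be the skeleton of this representative and $\tau$ its red permutation. Red strands with permutation $\tau$ form a space $\mathbb R^{nd}$. Put
$$N=\operatorname{cl}\{x\in(0,M)^{nd}:\ x\operatorname{rel}\mathbf b\in[\![\gamma,\mathrm a]\!]\}.$$

For a proper acylindrical class, the *braid Conley index* $\mathrm H[\![\gamma,\mathrm a]\!]$ is the homotopy Conley index of $N$ for any parabolic flow that keeps $\mathbf b$ and the constant strands $0$ and $M$ stationary. It does not depend on the choices made, cf. [GVV, Theorems 15 and 20] and [CV, Definition 4.1].

Fix any coefficient field. Let $|P_t[\![\gamma,\mathrm a]\!]|$ be the number of nonzero terms of the Poincaré polynomial, that is, the number of degrees in which the index has nonzero reduced homology. As in the proof in [CV], $\mathrm H\ne0$ means that this homology is nontrivial.

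We write $\operatorname{ind}S$ for the homotopy Conley index of an isolated invariant set $S$. We use its continuation, sum and product properties and the Morse inequalities [Co].

## 4. The variational formulation

In this section and the next, $[\![\gamma,\mathrm a]\!]$ is proper, and $\Gamma$ is acylindrical and does not collapse.

### 4.1 Staircases

The *staircase* of a sequence $z_j=(x_j,y_j)$ runs horizontally from $z_j$ to the corner $c_j=(x_{j+1},y_j)$ and then vertically to $z_{j+1}$. Each leg takes time $1/(2d)$. Two staircases with difference $(\xi,\eta)$ meet exactly when, for some $j$,
$$\xi_j=0,\ \ \eta_{j-1}\eta_j\le0\qquad\text{or}\qquad\eta_j=0,\ \ \xi_j\xi_{j+1}\le0. \tag{4.1}$$

Write $(\Delta x)_j=x_{j+1}-x_j$. For $\eta=\Delta\xi$, condition (4.1) says that $\xi$ violates (3.1). So the staircases of $(x,\Delta x)$ are disjoint exactly when $x$ is nonsingular. They then form the positive braid spelled by $x$, because at a crossing the strand of greater slope has the greater $y$.

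Lift the skeleton to $(\mathbf b,\Delta\mathbf b)$. Let $U\subset\mathbb R^{2nd}$ be the set of red strands $z=(x,y)$ whose staircases, together with those of the skeleton, form a braid in $\Gamma$. This set is open, and it contains every point of $\overline U$ whose staircases are disjoint.

### 4.2 The discrete action functional

For a $d$-periodic sequence of smooth functions $h_j:\mathbb R^2\to\mathbb R$, define on $\mathbb R^{2nd}$
$$W(z)=\sum_{\mu=1}^n\sum_{j=0}^{d-1}\Bigl(y^\mu_j(x^\mu_{j+1}-x^\mu_j)-h_j(c^\mu_j)\Bigr).$$
Its critical points are those whose strands solve
$$x_{j+1}-x_j=\partial_yh_j(c_j),\qquad y_{j+1}-y_j=-\partial_xh_j(c_j). \tag{4.2}$$
For the metric $|dx|^2+\varepsilon|dy|^2$, its negative gradient flow is
$$\dot x_{j+1}=y_{j+1}-y_j+\partial_xh_j(c_j),\qquad\varepsilon\dot y_j=x_j-x_{j+1}+\partial_yh_j(c_j). \tag{4.3}$$

**Definition 4.1.** The system $(h_j)$ is *admissible* if

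- (a) $\partial_x\partial_yh_j<1$;
- (b) $h_j-\frac12(y^2-x^2)$ has bounded gradient;
- (c) the lifted skeleton solves (4.2).

Admissible systems form a convex set. One of them is the *mechanical system*
$$h^0_j=\tfrac12y^2+V_j(x),$$
where $V_j'(x)=-x$ for $x\le0$, $V_j'(x)=M-x$ for $x\ge M$, and $V'_j(b_{j+1})=2b_{j+1}-b_j-b_{j+2}$ for every black strand $b$. Such $V_j$ exist because the values $b_{j+1}$ are distinct points of $(0,M)$.

**Lemma 4.2.** *Let $z(s)$ be either an orbit of (4.3) for an admissible system, or a curve $(x(s),\Delta x(s))$ where $x(s)$ is an orbit of a parabolic flow fixing $\mathbf b$. If $z(s)\in\overline U$ for all $s$, then $z(s)\in U$ for all $s$.*

*Proof.* We attach to $z$ a discretised braid $u$, including the black strands, with three properties:

- $u$ moves by a parabolic flow;
- two strands of $u$ violate (3.1) exactly when their staircases meet;
- the crossing number of $u$ has the same value whenever $z\in U$.

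In the second case of the lemma take $u=x\operatorname{rel}\mathbf b$. Its crossing number on $U$ is the exponent sum $\ell$.

In the first case put $u_{2j}=(-1)^jx_j$ and $u_{2j+1}=(-1)^jy_j$. This has period $2d$, since $d$ is even. By (a), the system (4.3) becomes parabolic, and (4.1) becomes the negation of (3.1). To count crossings, take a generic pair of strands. The triple $(\xi_j,\eta_j,-\xi_{j+1})$ has one sign change if $\xi_j\xi_{j+1}>0$. Otherwise it has two or none, according as the staircases cross positively or negatively. So on $U$ the crossing number is $d\binom{n+m}2+\ell$.

Now suppose $z(0)\in\partial U$, so that $u(0)$ is singular. Identical strands remain identical under the flow. Count them once and apply Proposition 3.1: for small $s\ne0$, any two staircases are disjoint or identical. Since $z(s)\in\overline U$ and $\Gamma$ does not collapse, no two are identical. Hence $z(\pm s)\in U$, and Proposition 3.1 gives different crossing numbers at these two points. This is a contradiction. ∎

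### 4.3 The index

**Proposition 4.3.** *Let $\varepsilon>0$ be sufficiently small. For every admissible system, the union $S$ of the bounded orbits of (4.3) contained in $U$ is a compact isolated invariant set, and*
$$\operatorname{ind}S\simeq\bigl(\mathrm H[\![\gamma,\mathrm a]\!]\vee Y\bigr)\wedge\mathbb S^{nd}$$
*for some pointed space $Y$.*

*Proof. Step 1: the index does not depend on the system.* Fix any $\varepsilon>0$. By (b), the vector field (4.3) is a bounded perturbation of the linear gradient field belonging to $h_j=\frac12(y^2-x^2)$. For this quadratic system, (4.2) is iteration of the matrix $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, which has no nonzero periodic point. The linear gradient field is therefore nondegenerate, hence hyperbolic.

It follows that all bounded orbits lie in a ball, which can be chosen uniformly along a segment of admissible systems. By Lemma 4.2, the intersection of $\overline U$ with a larger ball isolates $S$ along the whole segment. By continuation, it suffices to treat the mechanical system.

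*Step 2: elimination of $y$.* Consider the parabolic vector field
$$R(x)_j=x_{j+1}-2x_j+x_{j-1}+V'_{j-1}(x_j).$$
It vanishes on $\mathbf b$ and on the constants $0$ and $M$. In the coordinates $x$ and $w=y-\Delta x$, the mechanical flow is the case $\lambda=1$ of
$$\dot x=R(x)-\lambda\Delta^{*}w,\qquad\dot w=w/\varepsilon-\lambda\Delta\dot x,\qquad0\le\lambda\le1, \tag{4.4}$$
where $\Delta^*$ is the transpose of $\Delta$.

Take a bounded orbit of (4.4), and write $\|\cdot\|$ for the supremum of the Euclidean norm along it. Below, constants do not depend on $\varepsilon$, $\lambda$ or the orbit. We have $\langle x,R(x)\rangle\le-|x|^2+C|x|$, and $\Delta$ has norm at most $2$. The first equation therefore gives
$$\|x\|\le C+2\|w\|.$$
The second gives $w(s)=\lambda\int_s^\infty e^{(s-r)/\varepsilon}\Delta\dot x(r)\,dr$, so
$$\|w\|\le2\varepsilon\|\dot x\|\le C\varepsilon(1+\|x\|+\|w\|).$$
For small $\varepsilon$ we conclude that $\|x\|,\|\dot x\|\le C'$ and $\|w\|\le C'\varepsilon$.

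Suppose that, for a sequence $\varepsilon\to0$ and some values of $\lambda$, there are bounded orbits in $\overline U$ that touch $\partial U$ at time $0$. By Arzelà–Ascoli, a subsequence converges to a curve $(x,\Delta x)$ with $\dot x=R(x)$, which lies in $\overline U$ and touches $\partial U$. This contradicts Lemma 4.2. So for small $\varepsilon$, the intersection of $\overline U$ with a large ball is an isolating neighbourhood for all $\lambda\in[0,1]$.

At $\lambda=0$ the flow is the product of $\dot x=R(x)$ and a linear source in $\mathbb R^{nd}$. Thus $\operatorname{ind}S\simeq\operatorname{ind}S_0\wedge\mathbb S^{nd}$, where $S_0$ is the union of the bounded orbits of $R$ in $U_0=\{x:(x,\Delta x)\in U\}$.

The points $x$ with $x\operatorname{rel}\mathbf b\in[\![\gamma,\mathrm a]\!]$ form a union of components of $U_0$. They therefore cut out an open and closed invariant part $S_\gamma$ of $S_0$. By the maximum principle, every bounded orbit of $R$ lies in $[0,M]^{nd}$, so $S_\gamma\subset N$. Conversely, every orbit contained in $N$ lies in $S_\gamma$ by Lemma 4.2. Hence $\operatorname{ind}S_\gamma=\mathrm H[\![\gamma,\mathrm a]\!]$, and we may take $Y=\operatorname{ind}(S_0\setminus S_\gamma)$. ∎

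## 5. Braiding of periodic points

Let $\phi_t$ be a Hamiltonian isotopy of $\mathbb D^2$ with $\phi_1=F$, such that $\phi_t(B)$ is isotopic to the closure of $\beta$. Call an $F$-invariant set $A\subset\operatorname{int}\mathbb D^2$ *of type $\Gamma$* if $\phi_t(A)\operatorname{rel}\phi_t(B)\in\Gamma$.

**Proposition 5.1.** *For every large even $d$ there is an admissible system such that each critical point of $W$ in $U$ determines an invariant set of type $\Gamma$. Two critical points that determine the same set differ by a relabelling of the red strands.*

We first extend $F$ to the plane.

**Lemma 5.2.** *The isotopy $\phi_t$ has a compactly supported Hamiltonian extension $\hat\phi_t$ such that every $\hat\phi_1$-invariant set $A$ with $\hat\phi_t(A)\operatorname{rel}\phi_t(B)\in\Gamma$ lies in $\operatorname{int}\mathbb D^2$.*

*Proof.* Outside the disc use the canonical coordinates $I=(|z|^2-1)/2$ and $\theta=\arg z$. Extend the Hamiltonian smoothly. It vanishes at $I=0$, so it has the form $I\,v(t,I,\theta)$ there. Choose a smooth $\chi$ equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. For $\delta>0$, let $\phi^\delta_t$ be the extension generated by $\chi(I^\delta)\,I\,v$. In the coordinate $\rho=I^\delta$ its equations are
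$$\dot\rho=\delta\rho\,\chi(\rho)\,v_\theta,\qquad\dot\theta=-\chi(\rho)(v+Iv_I)-\delta\rho\,\chi'(\rho)\,v.$$
On the support we have $I\le2^{-1/\delta}$. So as $\delta\to0$ this field converges uniformly to $\dot\rho=0$, $\dot\theta=-\chi(\rho)v(t,0,\theta)$.

Conjugate $\phi^\delta_t$ by the radial homeomorphism that is the identity on the disc and $I\mapsto I^\delta$ outside. This does not change braid classes. The conjugated isotopies converge uniformly to an isotopy $\phi^0_t$ that extends $\phi_t$ and preserves each circle $|z|=r\ge1$.

Suppose that the conclusion fails along a sequence $\delta\to0$. The offending sets avoid the region $\rho\ge\frac12$, since points there are at rest and the outermost one would contradict acylindricality. So a subsequence of the conjugated braids converges to a family of trajectories of $\phi^0_t$, not all inside the open disc. Any two trajectories of an isotopy are disjoint or identical. As $\Gamma$ does not collapse, the limit is a braid in $\Gamma$. Its outermost red component lies on a circle enclosing the other strands, which again contradicts acylindricality. ∎

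The lemma is needed only because Definition 2.1 takes "cylindrical" in its strictest sense. If every component that can be pushed into a collar of the boundary counts as cylindrical, as in the proof of [CV, Lemma 6.6], then any extension will do.

Next we recall Le Calvez's *untwisted maps*. Let $K$ be smooth and compactly supported, with $\partial_x\partial_yK<1$, and take $h_j=K$ in (4.2). The maps $c_j\mapsto z_j$ and $c_j\mapsto z_{j+1}$ each move one coordinate monotonically, so they are diffeomorphisms. The resulting symplectomorphism $z_j\mapsto z_{j+1}$ is called untwisted. For the same reason, moving every point linearly from $z_j$ to $c_j$ and then to $z_{j+1}$ is an isotopy. Therefore *the braid of a composition of untwisted maps is the braid of its staircases.*

Every compactly supported symplectomorphism $(x,y)\mapsto(X,Y)$ with $\partial X/\partial x>0$ is untwisted. Indeed, $(X,y)$ are then global coordinates, and $K$ is the compactly supported primitive of the closed form $(y-Y)\,dX+(X-x)\,dy$.

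*Proof of Proposition 5.1.* Let $\hat F=\hat\phi_1$, and let $P$ be the set of points of the lifted skeleton at $j=0$. The skeleton is back on $P$ at $j=\ell+1$ and rests there until $j=d$.

*Step 1: the moving steps.* For $0\le j\le\ell$ put
$$K_j(x,y)=\kappa(x/r)\,k(y)+\kappa(y/r)\,v_j(x).$$
Here $\kappa$, $k$ and $v_j$ are compactly supported, $\kappa=1$ near $0$, $k=\frac12y^2$ on $[-M,M]$, and $v_j=V_j$ on $[0,M]$. For large $r$, the function $K_j$ agrees with $h^0_j$ near the corners of the skeleton, and $\partial_x\partial_yK_j=O(1/r)<1$. The corresponding untwisted maps $f_j$ carry the skeleton along. So $f=f_\ell\circ\dots\circ f_0$ preserves $P$, with braid $\beta$.

*Step 2: the resting steps.* Let $\Omega$ be a large open disc. Let $\mathcal G$ be the path component of the identity in the group of symplectomorphisms equal to the identity outside $\Omega$, with the $C^1$ topology. It contains $\hat F$, and it contains each $f_j$ by the path generated by $tK_j$. The map $g\mapsto g(P)$ from $\mathcal G$ to the configuration space of $\Omega$ is a fibre bundle, because cut-off Hamiltonian translations provide local sections.

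The braids of $\hat F$ on $B$ and of $f$ on $P$ are freely homotopic loops. Lifting the track of the base point gives $g\in\mathcal G$ such that $g(B)=P$ and $g\hat Fg^{-1}$ has the same based braid as $f$. Then $g\hat Fg^{-1}f^{-1}$ has trivial braid. By homotopy lifting, it is joined to the identity by a path in $\mathcal G$ that fixes $P$ pointwise. Cutting this path into $C^1$-small pieces gives, for every large $d$,
$$g\hat Fg^{-1}=f_{d-1}\circ\dots\circ f_{\ell+1}\circ f_\ell\circ\dots\circ f_0,$$
where the new factors are untwisted and fix $P$ pointwise. Denote their generating functions by $K_j$ as well. The whole skeleton now solves (4.2) for $(K_j)$.

*Step 3: behaviour at infinity.* Choose a square $Q=[-L,L]^2$ whose interior contains the skeleton and the supports of all $K_j$. Choose a smooth $T$ such that $T=0$ on $[-L,L]$, $uT'(u)>0$ for $|u|>L$, and $T'(u)-u$ is bounded. Then
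$$h_j=K_j+T(y)-T(x)$$
is admissible.

For this system the maps $c_j\mapsto z_j$ and $c_j\mapsto z_{j+1}$ are injective and send $Q$ onto $Q$. So a solution of (4.2) lies, with its corners, entirely inside or entirely outside $Q$. Outside $Q$ we have
$$x_{j+1}y_{j+1}-x_jy_j=y_jT'(y_j)+x_{j+1}T'(x_{j+1})>0,$$
so the solution is not periodic. Every critical point of $W$ therefore satisfies $z^\mu_{j+1}=f_j(z^\mu_j)$.

For a critical point in $U$, put $A=g^{-1}\{z_0^1,\dots,z_0^n\}$. This set is $\hat F$-invariant, and it determines the critical point up to relabelling. The braid of $\hat F$ on $A\operatorname{rel}B$ is isotopic to the staircase braid, so it lies in $\Gamma$. By Lemma 5.2, $A\subset\operatorname{int}\mathbb D^2$. ∎

## 6. The main theorem

**Theorem 6.1.** *Let $B\subset\operatorname{int}\mathbb D^2$ be a finite invariant set of $F\in\mathrm{Symp}(\mathbb D^2)$, and let $\beta$ be a positive word representing the mapping class of $F$ relative to $B$. Let $(\gamma,\mathrm a)$ be a 2-coloured positive word with skeleton $\beta$. Assume that $[\![\gamma,\mathrm a]\!]$ is proper, that $\Gamma$ is acylindrical and does not collapse, and that $\mathrm H[\![\gamma,\mathrm a]\!]\neq0$. Then:*

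*(i) $F$ has a finite invariant set $A\subset\operatorname{int}\mathbb D^2\setminus B$ such that the mapping class of $F$ relative to $A\cup B$ is $\gamma$ modulo $\square$, with $A$ as the red part;*

*(ii) there are at least $|P_t[\![\gamma,\mathrm a]\!]|$ such sets.*

*Proof.* Choose $\phi_t$ as in Section 5, which is possible by Section 2. It suffices to find $|P_t|$ sets of type $\Gamma$, and we may assume that there are only finitely many. Take the system of Proposition 5.1, and take $\varepsilon$ as in Proposition 4.3. Then $W$ has finitely many critical points in $U$.

Each of these has local homology in at most one degree. Indeed, $W$ is a sum of functions of separate variables, one for each cycle of $\tau$, so by the Künneth formula it is enough to consider one cycle. A null vector of the Hessian solves the linearisation of (4.2). By condition (a) it is determined by its value at $j=0$, so the nullity is at most two.

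By the Gromoll–Meyer shifting theorem [MW, Chapter 8], the local homology is then, up to a shift, that of an isolated critical point of a function of $\nu\le2$ variables. This is concentrated in degree $0$ for a local minimum, in degree $\nu$ for a local maximum, and in degree $1$ otherwise.

By Proposition 4.3, $\operatorname{ind}S$ has homology in at least $|P_t|$ degrees. By the Morse inequalities, each of them is the degree of some critical point in $U$. Relabelling is a symmetry of $W$ and preserves this degree. So critical points of different degrees determine different sets $A$. ∎

**Remark 6.2.** We have labelled the red strands. If the index is formed with unlabelled strands, divide throughout by the centraliser of $\tau$, which acts freely on $U$. The suspension in Proposition 4.3 becomes the Thom space of an $nd$-plane bundle. This bundle is orientable because $d$ is even, so homology is still shifted by $nd$ and the proof is unchanged.

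The following example satisfies every hypothesis of [CV, Theorem 7.1], but not its conclusion.

**Example 6.3.** Let $\mathrm a=\{3\}$ and
$$\gamma=\sigma_1^3\sigma_4^3\;\sigma_6\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_6,\qquad\beta=\sigma_1^3\sigma_3^3\;\sigma_5\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_5.$$
In order of position, $\gamma$ consists of a twisted pair $p_-$, the red strand, a twisted pair $p_+$, a strand $q$ and a strand $e$. The strand $e$ crosses every other strand twice. All remaining crossings occur within the pairs.

*The class is proper.* Braid relations and cyclic shifts preserve the order of components that do not cross. So in every member of $[\![\gamma,\mathrm a]\!]$, and in every limit of members, the red strand lies in the closed channel between $p_-$ and $p_+$, and $q$ lies beyond $p_+$. In a nonsingular skeleton every black strand leaves this channel at some time. None of them can therefore be identical to the red strand.

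*It is acylindrical.* The red strand links $e$ once and does not link $q$. A strand on $\partial\mathbb D^2$ would link the two equally.

*Its index is nontrivial.* Choose a skeleton in which $e$ jumps over all other strands in a single step each way. Then $N$ is the box of all red strands in the channel. This box is forward invariant, by comparison with $p_\pm$. Hence $\mathrm H[\![\gamma,\mathrm a]\!]=\mathbb S^0$.

Now let $F$ be the time-$t_0$ map of the double well $\frac12y^2+\frac14(x^2-1)^2$ on its sublevel set of height $1$. Up to scale, this set is symplectomorphic to $\mathbb D^2$. All closed orbits run clockwise, and their periods tend to infinity at the figure-eight separatrix. So for large $t_0$ there is an orbit of period $t_0$ outside the figure eight, and an orbit of period $2t_0/3$ in each lobe.

Let $B$ consist of one point on the outer orbit, two points half a period apart on each of the two inner orbits, and the saddle. The five inner points trace a conjugate of $\sigma_1^3\sigma_3^3$. The outer point encircles them once, and this commutes with every braid on the inner five. Thus $B$ traces a conjugate of $\beta$.

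Suppose that (i) held. Then $A\cup B$ would trace a conjugate of $\gamma\square^k$, and comparing exponent sums of the skeletons gives $k=0$. So $A$ would be a fixed point, other than the saddle, that links neither pair. But every fixed point other than the saddle either circles one of the pairs or is circled by it. Hence no such $A$ exists.

Here $\Gamma$ collapses: in the braid group, $q$ can be moved past $p_+$ and onto the red strand.

**Remark 6.4.** For $n=1$, a collapse requires a one-strand black component that has the same linking numbers as the red strand with all other black components. This rules out collapse for the proper classes written out in [CV, Examples 7.2 and 7.3].

## Appendix A. Properness and full twists

This appendix is not used in the proof of Theorem 6.1. It compares the added hypothesis with the one used in the proof in [CV].

**Lemma A.1.** *If $[\![\gamma\square^k,\mathrm a]\!]$ is proper for arbitrarily large $k$, then $\Gamma$ does not collapse.*

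*Proof.* Suppose that $\Gamma$ collapses. Let $z^1$ be the collapsed limit and let $z^0\in\Gamma$ be close to it. We may take both smooth. Put $z^\lambda=(1-\lambda)z^0+\lambda z^1$. The difference of two strands of $z^\lambda$ is either bounded away from zero for $\lambda\in[0,1]$, or equal to $1-\lambda$ times a fixed nowhere vanishing function.

Multiply all strands by $e^{-2\pi ikt}$. For large $k$, each such difference then turns strictly clockwise, for all $\lambda<1$. The $x$-coordinates therefore form positive diagrams with transverse crossings. Sampling them finely, which can be done uniformly in $\lambda$, gives a path of nonsingular discretised braids. Its limit at $\lambda=1$ has a nonsingular skeleton and two identical strands.

The word of this path represents $g^{-1}\gamma g\,\square^k$ for a braid $g$ that is independent of $k$ and may be taken positive. For large $k$ the braid $g^{-1}\square^k$ is positive as well. Then
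$$\gamma\square^k=g\cdot(g^{-1}\square^k\gamma)\qquad\text{and}\qquad g^{-1}\gamma g\,\square^k=(g^{-1}\square^k\gamma)\cdot g$$
differ by a cyclic shift. Positive words that are equal in the braid group are related by the positive braid relations [Ga]. So the path lies in $[\![\gamma\square^k,\mathrm a]\!]$, and this class is improper for all large $k$. ∎
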